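\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Diameter on the Projective Plane Needs Superlinear Time\\(unless Triangles Can Be Found Faster)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diameter of a graph is the largest distance between two of its vertices. Truly subquadratic algorithms for it are known in planar graphs, graphs of bounded genus, and graphs that exclude a fixed minor, but no superlinear conditional lower bound was known for any of these classes. We prove such a bound for graphs embedded in the projective plane, and hence for $K_7$-minor-free graphs.

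An $O(n^\tau)$ time algorithm for the diameter of weighted undirected projective-planar graphs would find a triangle in an $m$-edge graph in $\tilde O(m^{\tau+1/4})$ time, and would solve 3SUM on $N$ integers in $\tilde O(N^{3\tau/2})$ time. The problem therefore needs $n^{13/12-o(1)}$ time under the conjecture that triangle detection needs $m^{4/3-o(1)}$ time. For unweighted graphs we obtain the same lower bound against combinatorial algorithms.

The reductions take the telescoping encoding of a triangle that Bringmann, Gawrychowski, Mozes and Weimann devised for tree edit distance and place it on a M\"obius band. If the twist of the band is removed, the instances can be solved in near-linear time.
\end{abstract}

\section{Introduction}

The diameter measures the worst-case delay in a network and is one of the most studied graph parameters. Let $G$ be a connected undirected graph with $n$ vertices and positive edge lengths, and let $d$ be its shortest-path metric. The \emph{eccentricity} of a vertex is $\ecc(u)=\max_v d(u,v)$, and the \emph{diameter} is $\diam(G)=\max_u\ecc(u)$.

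In sparse graphs, running Dijkstra's algorithm from every vertex takes $\tilde O(n^2)$ time, and a truly subquadratic algorithm would give one for Orthogonal Vectors~\cite{RV13}. Structure helps. For bounded treewidth the problem takes near-linear time~\cite{CK09,AVW16}. For planar graphs Cabello~\cite{Cab19} obtained $\tilde O(n^{11/6})$ time, which was lowered to $\tilde O(n^{5/3})$~\cite{GKMSW21} and recently to $\tilde O(n^{3/2})$~\cite{ZP26}. Truly subquadratic algorithms also exist for unweighted graphs that exclude a fixed minor~\cite{DHV22,LW24}, and Kluk et al.~\cite{KPPS25} achieve $O(n^{2-1/25})$ time for unweighted graphs on any fixed surface.

Lower bounds have not kept up. Abboud, Mozes and Weimann~\cite{AMW23} ask whether planar diameter has an $n^{1+o(1)}$ time algorithm or a superlinear lower bound, and Zheng and Prigan~\cite{ZP26} ask again. The known hardness results need treewidth that grows with $n$~\cite{AVW16}, or a graph that changes over time~\cite{AD16,AMW23}, or they concern other problems such as sparsest cut~\cite{ACK20}. To our knowledge, the question has been open even if one may choose the graph class freely.

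\begin{question}\label{q}
Is there a fixed surface, or any proper minor-closed class of graphs, on which computing the diameter needs $n^{1+\Omega(1)}$ time under a standard conjecture?
\end{question}

Several standard conjectures were refuted this year, so we say precisely what we assume.

\paragraph{The Triangle Conjectures.}
A triangle in an $m$-edge graph can be found in $O(m^{2\omega/(\omega+1)})$ time~\cite{AYZ97}, where $\omega$ is the exponent of matrix multiplication. Even for $\omega=2$ this is $m^{4/3}$. The strong form of the triangle conjecture (see~\cite{AV14}) says that this algorithm is essentially optimal. We use only the following consequence.

\begin{conjecture}[Sparse Triangle]\label{conj:sparse}
There is no $\eps>0$ for which a randomized algorithm detects a triangle in an $m$-edge graph in $O(m^{4/3-\eps})$ time.
\end{conjecture}

The second conjecture is equivalent to the combinatorial Boolean matrix multiplication conjecture~\cite{VW18}. As usual, ``combinatorial'' is an informal term that excludes Strassen-like algebraic methods.

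\begin{conjecture}[Combinatorial Triangle]\label{conj:comb}
There is no $\eps>0$ for which a combinatorial algorithm detects a triangle in an $N$-vertex graph in $O(N^{3-\eps})$ time.
\end{conjecture}

\paragraph{3SUM and APSP.}
3SUM asks whether three sets of $N$ integers contain elements $a,b,c$, one from each set, with $a+b=c$. APSP asks for all distances in a weighted $N$-vertex graph. Alman and Vassilevska Williams~\cite{AV26} refuted the conjectures for both problems with running times $O(N^{1.9992})$ and $O(N^{2.9995})$; see also~\cite{CIMY26}. Their algorithm finds triangles in lopsided graphs and does not contradict Conjecture~\ref{conj:sparse}. A reduction from 3SUM or APSP now carries weight only if it would give a large further speedup. Ours would give exponents $3/2$ and $5/2$, and we know of no algorithm that comes near either.

\subsection{Our Results}

We answer Question~\ref{q} positively, already for the projective plane. Throughout, we use the word RAM, and all input numbers are polynomially bounded integers. Our reductions produce the embedding, so the diameter algorithm may assume that it is given.

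\begin{theorem}\label{thm:main}
Let $\tau\ge1$, and suppose that the diameter of weighted undirected projective-planar graphs can be computed in $O(n^\tau)$ time. Then, with high probability,
\begin{enumerate}[label=(\alph*),nosep]
\item a maximum-weight triangle in an $m$-edge graph can be detected, and its weight computed, in $\tilde O(m^{\tau+1/4})$ time;
\item 3SUM can be solved in $\tilde O(N^{3\tau/2})$ time.
\end{enumerate}
If all eccentricities can be computed in $O(n^\tau)$ time, then in addition
\begin{enumerate}[label=(\alph*),nosep,start=3]
\item APSP can be solved in $\tilde O(N^{2\tau+1/2})$ time.
\end{enumerate}
\end{theorem}

By (a), the diameter needs $n^{13/12-o(1)}$ time under Conjecture~\ref{conj:sparse}. The reduction is combinatorial and $m\le N^2$, so under Conjecture~\ref{conj:comb} combinatorial algorithms need $n^{5/4-o(1)}$ time. By (b), an almost-linear algorithm would solve 3SUM in $N^{3/2+o(1)}$ time. Our second result removes the edge lengths.

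\begin{theorem}\label{thm:unweighted}
Under Conjecture~\ref{conj:comb}, no combinatorial algorithm computes the diameter of unweighted undirected projective-planar graphs in $O(n^{13/12-\eps})$ time for any $\eps>0$.
\end{theorem}

By Euler's formula $K_7$ is not projective-planar. Both theorems therefore apply to $K_h$-minor-free graphs for every $h\ge7$, and to graphs of Euler genus at most $g$ for every $g\ge1$.

Our exponents do not match the known upper bounds, and we prove no lower bound for planar graphs or other orientable surfaces. Section~\ref{sec:algo} shows that our construction cannot simply be moved to the plane: its planar counterpart is solvable in $O(n\log^3n)$ time.

\subsection{Our Reductions}

\paragraph{From trees to surfaces.}
We follow the plan that Bringmann, Gawrychowski, Mozes and Weimann~\cite{BGMW20} used for tree edit distance. In their reduction a solution selects a triangle $ijk$. Two of its edge weights are read off locally, the third is collected along a path as a telescoping sum, and large linear terms force the copies of the index $k$ to agree. Their two trees are mirror images, so part of each is matched in reverse order.

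For us a solution is a pair of vertices $u,v$, where $u$ stands for the edge $ik$ and $v$ for the edge $jk$. The weight of $ij$ telescopes along a row of a grid that lies between them. Grids of this kind are due to Abboud and Dahlgaard~\cite{AD16} and to Chang and Ophelders~\cite{CO20}. Because shortest paths in a grid cross, the grid can store an arbitrary table only underneath a dominant term proportional to $xy$, where $x$ and $y$ are the row and the column. No edge lengths at $u$ or $v$ can cancel that term.

\paragraph{The twist.}
We connect $u$ and $v$ through a second grid as well, with its columns in reverse order. This grid contributes $-xy$, and the two grids together lie on a M\"obius band. Up to a common constant, the two routes have lengths $\sigma+\Phi$ and $\sigma-\Phi$, where $\sigma$ is the weight we care about and $\Phi$ collects all the large terms. The distance is thus $\sigma-|\Phi|$, and the farthest pairs are zeros of $\Phi$. A mismatch of indices is also punished by a shorter route in the dynamic lower bound of~\cite{AMW23}. The new point is that the twist lets us do this with the product term.

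\paragraph{Making every pair meet.}
The zeros of $xy+\alpha(u)+\beta(v)$ are incidences between points and lines, so they are rare. To let all pairs $a,b\in\{0,\dots,N-1\}$ meet, we make $O(\sqrt N)$ copies $(x,a)$ and $(y,b)$ of each index and require $a+b=\pi(x,y)$, where $\pi$ is Cantor's pairing function. This function equals $xy$ plus terms in one variable, and it is a bijection, so every pair meets exactly once. We get $N^2$ incidences from $O(N^{3/2})$ objects. This is a variant of the grid that shows the Szemer\'edi--Trotter bound to be tight~\cite{Ele02}.

\paragraph{Unit lengths.}
Subdividing edges is too expensive if each $u$ has its own long edges. We instead place many of these vertices on one long path, and let the position on the path encode $k$. One extra path keeps the subdivision vertices from being too far apart.

\section{Reducing Triangle Detection to Diameter}\label{sec:triangle}

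Write $[N]=\{0,\dots,N-1\}$. The \emph{cross differences} of a matrix $M$ are the numbers
\[
M[i+1,j+1]-M[i+1,j]-M[i,j+1]+M[i,j],
\]
and $M$ is \emph{supermodular} if none of them is negative. We first describe the graphs used in all our reductions and determine their distances. The following lemma is a version of the grid constructions in~\cite{AD16,CO20}, with the extra properties that we need.

\begin{lemma}\label{lem:channel}
Let $M$ be a supermodular $r\times c$ integer matrix with entries of absolute value at most an integer $W\ge1$, and let $\Gamma\ge20W(r+c)$ be even. In $O(rc)$ time we can build a plane graph, the \emph{channel} of $M$, with positive integer edge lengths that sum to $O(rcW+(r+c)\Gamma)$. Its outer face visits \emph{row ports} $\rho_0,\dots,\rho_{r-1}$ and \emph{column ports} $\kappa_0,\dots,\kappa_{c-1}$ in this order, and:
\begin{enumerate}[label=(\arabic*),nosep]
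\item $d(\rho_i,\kappa_j)=\Gamma+M[i,j]$ for all $i,j$;
\item any two row ports, and any two column ports, are at distance at most $\Gamma/2$;
\item after subdividing all edges into unit edges, any two vertices are at distance at most $3\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=2W+1$ and take the grid on $[r]\times[c]$, with row $0$ on top. Vertical edges have length $B$. The edge from $(i,j)$ to $(i,j+1)$ has length $B+M[i,j+1]-M[i,j]$, which is between $1$ and $5W$. These lengths telescope, so row $i$ from column $0$ to column $j$ has length
\[
P(i,j)=Bj+M[i,j]-M[i,0].
\]

We claim that the distance from $(i,0)$ to $(r-1,j)$ is $P(i,j)+B(r-1-i)$. Following row $i$ and then column $j$ attains this value. For the lower bound, fix $i$ and put
\[
\varphi(z,j)=B|z-i|+P(\min(z,i),j).
\]
Across a horizontal edge in row $z$, the value of $\varphi$ changes by the length of the parallel edge in row $\min(z,i)$. By supermodularity, that edge is no longer than the one in row $z$. Across a vertical edge between rows $z$ and $z+1$, it changes by $B$ if $z\ge i$, and by $|B-(P(z+1,j)-P(z,j))|$ if $z<i$. The latter is at most $B$ because $0\le P(z+1,j)-P(z,j)\le4W$. So $\varphi$ never changes by more than the length of an edge. Since $\varphi(i,0)=0$, the claim follows.

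Attach $\rho_i$ on the left of $(i,0)$ by an edge of length $\Gamma/2+M[i,0]-B(r-1-i)$. Attach $\kappa_j$ below $(r-1,j)$ by an edge of length $\Gamma/2-Bj$. These \emph{port edges} have lengths between $W$ and $\Gamma/2+W$, and (1) now holds.

Finally, join consecutive row ports, and consecutive column ports, by edges of length $2W$. This gives (2). To see that (1) survives, cut a $\rho_i$-to-$\kappa_j$ path at the ports it visits. Every piece is a new edge or contains two port edges, so it has length at least $2W$. Some piece leads from a row port to a column port and has length at least $\Gamma-W$. A path with two or more pieces thus has length at least $\Gamma+W\ge\Gamma+M[i,j]$.

For (3), every vertex of the subdivided graph is within $\Gamma$ of a grid vertex, and two grid vertices are within $5W(r+c)\le\Gamma/4$ of each other.
\end{proof}

Let $M_1,M_2$ be supermodular $r\times c$ matrices, and use the same $W$ and $\Gamma$ for both. Let $H_1$ be the channel of $M_1$. Negating $M_2$ and reversing the order of its columns gives another supermodular matrix. Let $H_2$ be its channel, where each column port keeps the index of its original column. Then
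\begin{equation}\label{eq:two}
d_{H_1}(\rho_i,\kappa_j)=\Gamma+M_1[i,j],\qquad d_{H_2}(\rho_i,\kappa_j)=\Gamma-M_2[i,j].
\end{equation}
A \emph{rung} is a path with new inner vertices that joins a port of $H_1$ to the port of $H_2$ with the same name. A \emph{ribbon} consists of $H_1$, $H_2$, any number of rungs, and any number of pendant leaves. See Figure~\ref{fig:ribbon}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0) rectangle (2,3);
\draw (7,0) rectangle (9,3);
\node at (1,1.5) {$H_1$};
\node at (8,1.5) {$H_2$};
\foreach \y in {2.0,2.4,2.8} {\draw (2,\y) -- (7,\y); \fill (3,\y) circle (2pt);}
\foreach \y/\z in {0.2/1.0,0.6/0.6,1.0/0.2} {\draw (2,\y) -- (4,\y) -- (5.5,\z) -- (7,\z); \fill (3,\y) circle (2pt);}
\node at (4.5,3.2) {row rungs};
\node at (4.5,-0.25) {column rungs};
\end{tikzpicture}
\caption{A ribbon. The column rungs run along a strip with a half twist, so they do not cross.\label{fig:ribbon}}
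\end{figure}

\begin{lemma}\label{lem:embed}
Every ribbon embeds in the projective plane.
\end{lemma}

\begin{proof}
Draw $H_1$ and the mirror image of $H_2$ in disjoint discs, with the ports on the boundaries. Join the two boundary arcs that carry the row ports by a strip, with $\rho_i$ facing $\rho_i$. The result is a disc. Along its boundary we meet the column ports of $H_1$ in the order $\kappa_0,\dots,\kappa_{c-1}$, and later those of $H_2$ in the same order, because the columns of $H_2$ were reversed. Joining these two arcs by a second strip, with $\kappa_j$ facing $\kappa_j$, gives a M\"obius band. The rungs run side by side along the strips, and leaves can be added anywhere. A M\"obius band is a subset of the projective plane.
\end{proof}

The next lemma reduces the remaining work in the weighted case to arithmetic.

\begin{lemma}\label{lem:ribbon}
Let $U,V$ be nonempty sets with maps $\row\colon U\to[r]$ and $\col\colon V\to[c]$. For $t=1,2$ let
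\[
f_t(u,v)=\alpha_t(u)+M_t[\row(u),\col(v)]+\beta_t(v),
\]
where $M_t$ is supermodular and all values of $\alpha_t,\beta_t,M_t$ are integers of absolute value at most $W$. Put $s=rc+|U|+|V|$. In $O(s)$ time we can compute a number $L$ and a ribbon $G$ with $O(s)$ vertices and edge lengths polynomial in $sW$. It has a vertex $u^*$ for every $u\in U$, and
\[
\ecc(u^*)=L+\max_{v}\min\{f_1(u,v),-f_2(u,v)\},\qquad \diam(G)=\max_{u\in U}\ecc(u^*).
\]
\end{lemma}

\begin{proof}
Take $\Gamma=20W(r+c)\ge40W$. Make each $u\in U$ the middle vertex of a two-edge rung at $\rho_{\row(u)}$. Its edge to $H_1$ has length $\Gamma+\alpha_1(u)$ and its edge to $H_2$ has length $\Gamma-\alpha_2(u)$. Treat each $v\in V$ likewise, using $\kappa_{\col(v)}$, $\beta_1$ and $\beta_2$.

A $u$-to-$v$ path with only two rung edges stays in one channel. By \eqref{eq:two}, the shortest such path has length
\[
3\Gamma+\min\{f_1(u,v),-f_2(u,v)\},
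\]
which is within $3W$ of $3\Gamma$. Any other path has at least four rung edges, so its length is at least $4\Gamma-4W>3\Gamma+3W$. The displayed value is therefore $d(u,v)$. By Lemma~\ref{lem:channel}(2), two vertices of $U$, or two of $V$, are at distance at most $2\Gamma+2W+\Gamma/2<3\Gamma-3W$.

Let $\Lambda$ be one more than the sum of all lengths so far. Attach a new leaf $w^*$ to every $w\in U\cup V$ by an edge of length $\Lambda$. Two vertices that are not both new leaves are at distance less than $2\Lambda$. Hence the vertex farthest from $u^*$ is some $v^*$ with $v\in V$, and the diameter is attained by such a pair. The lemma holds with $L=2\Lambda+3\Gamma$.
\end{proof}

We now choose the functions. Cantor's pairing function
\[
\pi(x,y)=\tfrac12(x+y)(x+y+1)+x
\]
is a bijection from pairs of nonnegative integers to nonnegative integers. It satisfies
\begin{equation}\label{eq:steps}
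\pi(x+1,y)-\pi(x,y)=x+y+2,\qquad \pi(x,y+1)-\pi(x,y)=x+y+1,
\end{equation}
so all its cross differences equal $1$. Given $N$, put $p=\lceil2\sqrt N\rceil$. For $x,y\in[p]$ and $a,b\in[N]$ define
\[
Z=\pi(x,y)-a-b .
\]
Then $|Z|<2p^2$. Moreover, $\pi(x,y)<2N$ implies $x+y<2\sqrt N$, and so
\begin{equation}\label{eq:meet}
\text{for all $a,b\in[N]$ there is exactly one $(x,y)\in[p]^2$ with $Z=0$.}
\end{equation}

\begin{lemma}\label{lem:triangle}
Consider a tripartite graph whose parts $I,J,K$ are copies of subsets of $[\nu]$. Its edge sets are $E_0\subseteq I\times J$, $E_1\subseteq I\times K$ and $E_2\subseteq J\times K$, with $E_1,E_2$ nonempty, and its weights $w$ are integers of absolute value at most $W\ge1$. Let $h\colon I\cup J\to[N]$ be a map such that the edges $(i,j)\in E_0$ lie in distinct \emph{cells} $(h(i),h(j))$.

In time linear in its size, we can build a ribbon with $O(N^2+\sqrt N(|E_1|+|E_2|))$ vertices and lengths polynomial in $N\nu W$. Its diameter determines whether there is a triangle and the maximum weight of one. Its eccentricities determine the same for the triangles through each edge of $E_1$.
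\end{lemma}

\begin{proof}
Let $U$ consist of the triples $u=(x,i,k)$ with $x\in[p]$ and $(i,k)\in E_1$. Let $V$ consist of the triples $v=(y,j,k')$ with $y\in[p]$ and $(j,k')\in E_2$. Write $a=h(i)$ and $b=h(j)$. The rows are the pairs in $[p]\times[N]$ in lexicographic order, and the columns are $[p]$. We set $\row(u)=(x,a)$ and $\col(v)=y$.

The entry in row $(x,a)$ and column $y$ is responsible for the cell $(a,\pi(x,y)-a)$. If this cell contains an edge $(i_0,j_0)\in E_0$, put $\gamma(x,a,y)=\nu i_0+j_0$ and $e(x,a,y)=w(i_0,j_0)$. If the cell is empty or out of range, put $\gamma=-1$ and $e=0$. With
\[
\lambda_0=32W\nu^2,\qquad\lambda_1=\lambda_0(N+3p),\qquad\lambda_2=2p^2\lambda_1,
\]
define
\begin{align*}
\Phi(u,v)&=\lambda_2(k-k')+(\lambda_1-\lambda_0y)Z+7W\bigl(\gamma(x,a,y)-\nu i-j\bigr),\\
\sigma(u,v)&=e(x,a,y)+w(i,k)+w(j,k').
\end{align*}
Take $f_1=\Phi+\sigma$ and $f_2=\Phi-\sigma$, so that $\min\{f_1,-f_2\}=\sigma-|\Phi|$.

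We check that Lemma~\ref{lem:ribbon} applies. After expanding $Z$ and dropping the terms that depend only on $u$ or only on $v$, what remains of $f_1$ and $f_2$ is
\[
M_{\pm}[(x,a),y]=(\lambda_1-\lambda_0y)\,\pi(x,y)+\lambda_0\,ya+\bigl(7W\gamma(x,a,y)\pm e(x,a,y)\bigr).
\]
The last bracket has absolute value at most $8W\nu^2$, so its cross differences are at least $-\lambda_0$. Consider the columns $y$ and $y+1$.
\begin{itemize}[nosep]
\item Between rows $(x,a)$ and $(x,a+1)$, the first two terms have cross differences $0$ and $\lambda_0$.
\item Between rows $(x,N-1)$ and $(x+1,0)$, they have cross differences $\lambda_1-\lambda_0(x+2y+3)$ and $-\lambda_0(N-1)$, by \eqref{eq:steps}. Since $x,y\le p-2$, their sum is at least $\lambda_0$.
\end{itemize}
So both matrices are supermodular. They have $p^2N=O(N^2)$ entries.

Next we determine the zeros of $\Phi$. Its last term has absolute value at most $7W\nu^2$. If $k\ne k'$, then $|\Phi|\ge\lambda_2-\lambda_1(2p^2-1)-7W\nu^2\ge7W$. If $k=k'$ and $Z\ne0$, then $|\Phi|\ge\lambda_1-\lambda_0y-7W\nu^2\ge7W$. If $k=k'$ and $Z=0$, then the entry is responsible for the cell $(a,b)$. In that case $\Phi=0$ if $(i,j)\in E_0$, and $|\Phi|\ge7W$ otherwise.

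Thus, when $\Phi=0$, the vertices $i,j,k$ form a triangle and $\sigma-|\Phi|$ is its weight, which is at least $-3W$. When $\Phi\ne0$, we have $\sigma-|\Phi|\le-4W$. By \eqref{eq:meet}, every triangle arises from a pair with $\Phi=0$. So $\diam(G)-L$ is the maximum weight of a triangle, or is at most $-4W$ if there is none. The same holds for the triangles through $(i,k)$ and the value $\max_x\ecc((x,i,k)^*)-L$.
\end{proof}

It remains to fit the edges of a sparse graph into distinct cells. We use the usual split by degree~\cite{AYZ97} and random hashing.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Discard isolated vertices, so that at most $2m$ vertices remain. Fewer than $2m^{1/4}$ vertices have degree above $m^{3/4}$. For each of them find the best triangle through it in $O(m)$ time, and then delete them all.

Call a remaining vertex \emph{heavy} if its degree exceeds $\sqrt m$, and \emph{light} otherwise. Let $q=\lceil\sqrt m\rceil$ and $N=10q$. Let $h$ map the heavy vertices injectively into $[2q]$, and map each light vertex to an independent uniform value among the other $8q$. Let $I$ and $J$ be copies of the vertex set. Among the ordered pairs of adjacent vertices that are both heavy or both light, put one arbitrary pair from every nonempty cell into $E_0$.

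Every triangle has two vertices $i,j$ of the same kind. We claim that $(i,j)\in E_0$ with probability at least $1/2$. This is certain if they are heavy, so let them be light. At most $2q+1$ other pairs have the form $(i,j')$, $(i',j)$ or $(j,i)$, and each lands in the cell of $(i,j)$ with probability at most $1/(8q)$. Each of the at most $2m$ further pairs lands there with probability at most $1/(8q)^2$. The total is at most $3/8+1/32<1/2$.

Partition the vertices greedily into $O(m^{1/4})$ groups, each of total degree at most $2m^{3/4}$. For each group $K$, apply Lemma~\ref{lem:triangle} with $E_1$ and $E_2$ consisting of all edges at the vertices of $K$, skipping groups with no edges. Each ribbon has $O(m+m^{1/4}m^{3/4})=O(m)$ vertices and is projective-planar by Lemma~\ref{lem:embed}. Every triangle found is a triangle of the input, and a heaviest one is found with probability at least $1/2$. Repeating $O(\log m)$ times takes $\tilde O(m^{1/4}\cdot m^\tau)$ time in total.
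\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By repeated squaring, it suffices to compute the $(\min,+)$-product of two $N\times N$ matrices $A$ and $B$. Let $I=J=[N]$, let $h$ be the identity, and take all edges, with $w(i,j)=-A[i,j]$, $w(j,k)=-B[j,k]$ and $w(i,k)=0$. Split the indices $k$ into $O(\sqrt N)$ groups of size $O(\sqrt N)$. For each group, Lemma~\ref{lem:triangle} gives a ribbon with $O(N^2)$ vertices whose eccentricities determine the corresponding columns of the product.
\end{proof}

\section{Reducing 3SUM to Diameter}\label{sec:3sum}

For 3SUM the table has only $O(N)$ entries, and Cantor's function arranges them in an $O(\sqrt N)\times O(\sqrt N)$ matrix. We go through P\u{a}tra\c{s}cu's Convolution-3SUM problem~\cite{Pat10}. Given arrays $A,B$ indexed by $[N]$ and $C$ indexed by $[2N-1]$, it asks whether $A[a]+B[b]=C[a+b]$ for some $a,b$.

\begin{lemma}\label{lem:conv}
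Convolution-3SUM reduces in $O(N^{3/2})$ time to computing the diameter of one ribbon with $O(N^{3/2})$ vertices.
\end{lemma}

\begin{proof}
Let $W\ge1$ bound the absolute values of the entries, and extend $C$ by zeros. Take $U=V=[p]\times[N]$. For $u=(x,a)$ and $v=(y,b)$, set $\row(u)=x$, $\col(v)=y$, and
\[
f_1=f_2=f=4W\cdot Z+A[a]+B[b]-C[\pi(x,y)].
\]
The matrix part of $f$ is $4W\pi(x,y)-C[\pi(x,y)]$. Its cross differences are at least $4W-4W=0$, so Lemma~\ref{lem:ribbon} applies and gives $\diam(G)=L-\min_{u,v}|f(u,v)|$. The last three terms of $f$ sum to at most $3W$ in absolute value. Hence $f=0$ exactly when $Z=0$ and $A[a]+B[b]=C[a+b]$. By \eqref{eq:meet}, the instance has a solution if and only if $\diam(G)=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We include the standard hashing step. Let the inputs have absolute value at most $W=N^{O(1)}$. Choose a random prime $q$ between $c_0N\log N$ and $2c_0N\log N$, for a large constant $c_0$. For $t\in[q]$, let $A[t]$ be any element of the first set that is congruent to $t$ modulo $q$, or $4W$ if there is none. Define $B$ in the same way from the second set. Define $C[t]$ for $t\in[2q-1]$ from the third set, with default value $-4W$. Default values never satisfy the equation, so a solution of the new instance gives one of the original.

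Conversely, fix a 3SUM solution. It survives unless $q$ divides the difference between one of its three elements and another element of the same set. There are fewer than $3N$ such differences, each with $O(1)$ prime factors in our range, and the range contains $\Omega(c_0N)$ primes. So the solution survives with probability at least $1/2$. Apply Lemma~\ref{lem:conv} and repeat $O(\log N)$ times.
\end{proof}

\section{Reducing Triangle Detection to Unweighted Diameter}\label{sec:unweighted}

The ribbons above have long edges at every element of $U\cup V$, and we cannot afford to subdivide them. In this section many values of $k$ share one rung.

\begin{lemma}\label{lem:unweighted}
For every $N$ there is a number $D=\Theta(N^{9/2})$ with the following property. Given a tripartite graph with parts $I=J=[N]$ and $K=[D]$, we can build in $O(N^6)$ time an unweighted ribbon with $O(N^6)$ vertices whose diameter determines whether the graph has a triangle.
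\end{lemma}

Theorem~\ref{thm:unweighted} follows. Given a graph on $\nu$ vertices, choose $N=\Theta(\nu^{2/9})$ with $D\ge\nu$. Take three copies of the vertex set, and split the first two into groups of size $N$. This gives $O((\nu/N)^2)=O(N^7)$ instances. An $O(n^\tau)$ time diameter algorithm with $\tau\ge1$ then detects a triangle in
\[
O(N^{7+6\tau})=O(\nu^{(14+12\tau)/9})
\]
time, which is truly subcubic for $\tau<13/12$. We now prove Lemma~\ref{lem:unweighted}.

\paragraph{The matrices.}
Rows $u=(x,a)$ and columns $v=(y,b)$ both range over $[p]\times[N]$ in lexicographic order. Put $Q=2p^2$ and $t=x+y$, and define
\[
M[u,v]=Z^2+(7Q^2-2Qt)Z .
\]
This matrix vanishes wherever $Z=0$, and its entries have absolute value less than $W=8Q^3$.

We claim that all cross differences of $M$ are at least $2$. Call the step to the next row \emph{long} if it increases $x$, and the step to the next column long if it increases $y$. A step that is not long changes $Z$ by $-1$. By \eqref{eq:steps}, a long step increases $t$ by $1$ and increases $Z$ by a positive amount that is at most $N+2p\le Q-1$. Let $\delta$ and $\delta'$ be the changes in $Z$ under the row step alone and the column step alone. Taking both steps changes $Z$ by $\delta+\delta'$, plus $1$ if both are long. Direct expansion gives these cross differences:
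\[
\begin{array}{l|ccc}
 & Z^2 & Z & tZ\\ \hline
\text{no long step} & 2 & 0 & 0\\
\text{one long step} & 2\delta\delta' & 0 & -1\\
\text{two long steps} & 2\delta\delta'+2(Z+\delta+\delta')+1 & 1 & \delta+\delta'+t+2
\end{array}
\]
The cross difference of $M$ is therefore $2$ in the first case. It is at least $-2(Q-1)+2Q=2$ in the second, and at least $-2Q+7Q^2-2Q\cdot3Q\ge2$ in the third. This proves the claim.

Let $\chi[u,v]=0$ if $Z=0$ and $a\in I$ is adjacent to $b\in J$, and let $\chi[u,v]=1$ otherwise. The cross differences of a $0/1$ matrix are at most $2$, so $M_1=M-\chi$ and $M_2=M$ are both supermodular.

\paragraph{The graph.}
Build $H_1$ and $H_2$ from $M_1$ and $M_2$ with $\Gamma=40WpN=\Theta(N^{9/2})$. Put $R=30\Gamma$ and $D=R/3$. Add one rung of length $R$ at every row port and at every column port. Add one more path of length $R/2$, the \emph{chord}, between the two copies of the first row port. Subdivide all edges into unit edges.

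The \emph{position} of a vertex on a row rung is its distance along the rung from $H_1$. On a column rung it is the distance from $H_2$. For every row $(x,a)$ and every neighbor $k\in K$ of $a\in I$, attach a leaf to that row's rung at position $R/3+k$. Do the same for every column $(y,b)$ and every neighbor $k\in K$ of $b\in J$.

The result is a ribbon, with the chord as an additional rung. Its size is $O((pN)^2W+pN\Gamma)=O(N^6)$.

\paragraph{Distances.}
Leave the attached leaves aside for now. Every pair of other vertices falls into one of three cases.

\begin{enumerate}[label=(\arabic*)]
\item \emph{One of the vertices lies in a channel or on the chord.} There is a closed walk through both vertices that consists of the chord, one rung of length $R$, and at most four shortest paths inside the channels. By Lemma~\ref{lem:channel}(3), their distance is at most $(3R/2+12\Gamma)/2<R$.

\item \emph{Both lie on row rungs, or both lie on column rungs.} By Lemma~\ref{lem:channel}(2), they lie on a closed walk of length at most $2R+\Gamma$. Their distance is at most $R+\Gamma/2$.

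\item \emph{One is at position $\ell$ on the rung of row $u$, and the other at position $\ell'$ on the rung of column $v$.} By \eqref{eq:two}, the best routes through $H_1$ alone and through $H_2$ alone have lengths
\[
R+\Gamma+(M[u,v]+\ell-\ell')-\chi[u,v]\qquad\text{and}\qquad R+\Gamma-(M[u,v]+\ell-\ell').
\]
The shorter one has length at most $R+\Gamma$. Since $\chi[u,v]=0$ implies $M[u,v]=0$, equality holds exactly when $\chi[u,v]=0$ and $\ell=\ell'$. If both positions lie in $[R/3,2R/3]$, then every other path traverses the chord or a whole further rung. Its length is at least $R/3+R/2+R/3>R+\Gamma$, so the distance is that of the shorter route.
\end{enumerate}

\paragraph{Wrapping up.}
Attached leaves add at most $2$ to a distance, so the diameter is at most $R+\Gamma+2$. It has this value exactly when two leaves hang at the same position $R/3+k$ on the rungs of a row $(x,a)$ and a column $(y,b)$ with $\chi=0$. In that case $a,b,k$ form a triangle. Conversely, by \eqref{eq:meet}, every triangle gives such a pair of leaves. This proves Lemma~\ref{lem:unweighted}.\qed

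\section{Algorithm for Ribbons without a Twist}\label{sec:algo}

Suppose that $H_2$ is the channel of $M_2$ itself, with no negation or reversal. The surface in Lemma~\ref{lem:embed} is then an annulus and the graph is planar. With lengths $\Gamma+\alpha_2$ and $\Gamma+\beta_2$ on the edges to $H_2$, the proof of Lemma~\ref{lem:ribbon} gives the same formulas with $\min\{f_1,f_2\}$ in place of $\min\{f_1,-f_2\}$. This change of sign makes the problem easy.

\begin{theorem}\label{thm:algo}
Let $f_1,f_2$ and $s$ be as in Lemma~\ref{lem:ribbon}. The values $\max_v\min\{f_1(u,v),f_2(u,v)\}$, for all $u\in U$, can be computed in $O(s\log^3s)$ time.
\end{theorem}

\begin{proof}
Sort $U$ by $\row$ and $V$ by $\col$. Then $f_1$ and $f_2$ are supermodular $U\times V$ matrices whose entries are available in constant time. Identify $V$ with $[|V|]$ and replace $f_t$ by $|V|f_t+v$. This keeps supermodularity and removes ties within each row, and integer division recovers the answers.

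Say that $v'$ \emph{beats} $v$ in row $u$ if $f_t(u,v')>f_t(u,v)$ for both $t$. For $v<v'$, both differences $f_t(u,v')-f_t(u,v)$ are nondecreasing in $u$. So $v$ beats $v'$ in a prefix of the rows, and $v'$ beats $v$ in a suffix. In the rows between, each difference keeps a fixed sign.

For an interval $S$ of columns, the \emph{front} of $S$ in row $u$ is the set of columns of $S$ that no column of $S$ beats there. Listed by increasing $f_1$, the front has decreasing $f_2$. By the previous paragraph, each column belongs to the front during an interval of rows, which we call its \emph{lifetime}. Two columns also keep their relative order while both are in the front.

Given the lifetimes, we store all fronts of $S$ in a persistent search tree~\cite{ST86} in $O(|S|\log s)$ time. We sweep over the endpoints of the lifetimes and perform deletions before insertions at each. We can then test in $O(\log s)$ time whether some column of $S$ beats a given column $v$ in row $u$: find the first column of the front whose $f_1$-value exceeds $f_1(u,v)$, and compare the $f_2$-values.

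The lifetimes are computed recursively. Split $S$ into a left half $S_1$ and a right half $S_2$, and build both trees. For $v\in S_1$, the rows in which a column of $S_2$ beats $v$ form a suffix. We find it by binary search in $O(\log^2s)$ time and remove it from the lifetime of $v$. For $v\in S_2$ we remove a prefix in the same way. The whole recursion takes $O(s\log^3s)$ time.

Finally, in each row the maximum of $\min\{f_1,f_2\}$ is attained on the front of $V$. Along the front $f_1$ increases and $f_2$ decreases, so one search for the sign change of $f_1-f_2$ finds it.
\end{proof}

\end{document}
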